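\documentclass[11pt]{amsart}
\usepackage{amssymb,upref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\bracket}[1]{\left[ #1 \right]}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcounter{stepcount}[section]
\newcommand{\step}[1]{\stepcounter{stepcount}\smallskip\noindent{\bf Step \arabic{stepcount}: #1}}

\title[One test function and one barrier]{H\"older estimates for superquadratic Hamilton-Jacobi equations from one test function and one barrier}
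\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L. F. Stokols and A. F. Vasseur \cite{sv} on H\"older continuity for Hamilton-Jacobi equations with a superquadratic Hamiltonian, an unbounded source and rough diffusion. One test function bounds the solution from below inside a backward paraboloid, and one explicit barrier extends that bound to a full neighborhood of the vertex. The proof needs no iteration over scales, and it gives an explicit H\"older exponent.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of bounded solutions to
\[ \del_t u + H(t,x,u,\grad u) - \nu \Delta u = 0 \qquad \text{in } Q := (0,T)\times\Omega, \]
where $\Omega \subseteq \R^n$ is open, $0 \leq \nu \leq \Lambda$, and nothing is known about $H$ beyond the bounds
\[ \Lambda^{-1}|\xi|^p - f(t,x) \leq H(t,x,z,\xi) \leq \Lambda|\xi|^p + \Lambda, \qquad p>2, \quad f \in L^m(Q). \]

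Stokols and Vasseur \cite{sv} proved that such solutions are H\"older continuous, uniformly in $\nu$. Their result uses only two differential inequalities, in which the diffusion may be rough and need not have a sign. Our purpose is to give a direct proof of it, in the following form.

\begin{theorem}[Main Theorem]\label{th:main}
Fix $\Lambda>0$, $\Lambda_0 \geq 0$, $p>2$ and $m > 1+\frac{n}{p}$. There is an exponent $\gamma\in(0,1)$, depending only on $p$, $\Lambda$, $m$ and $n$, with the following property.

Let $f \in L^m(Q)$ and $A \in L^\infty(Q;\R^{n\times n})$ have norms at most $\Lambda$. Suppose that $u \in L^\infty(Q)$, with $\grad u \in L^p(Q)$, satisfies
\begin{equation}\label{eq:sub}
\del_t u + \Lambda^{-1}|\grad u|^p - \div(A\grad u) \leq f
\end{equation}
in the sense of distributions, and
\begin{equation}\label{eq:super}
\del_t u + \Lambda|\grad u|^p - \Lambda_0\, m^-(D^2u) \geq -\Lambda
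\end{equation}
in the viscosity sense. Then $u \in C^\gamma((s,T)\times\bar\Omega)$ for every $s\in(0,T)$ and every compact set $\bar\Omega\subset\Omega$. The norm is bounded in terms of $\norm{u}_\infty$, $p$, $\Lambda$, $\Lambda_0$, $m$, $n$, $s$ and $\dist(\bar\Omega,\R^n\setminus\Omega)$.
\end{theorem}

This contains \cite[Theorem 1]{sv}, where $m > 1+\max(n,2)/p$ and $\gamma$ may also depend on $\Lambda_0$. A formula for $\gamma$ is given in \eqref{eq:gamma}.

In \eqref{eq:super}, $m^-(X) = \min(\lambda_{\min}(X),0)$. As in \cite{sv}, the inequality is imposed on the lower semicontinuous envelope $u_*$ of $u$: if $\psi$ is $C^2$ near a point of $Q$ at which $u_*-\psi$ has a local minimum, then $\psi$ satisfies \eqref{eq:super} at that point. Since $u$ is an element of $L^\infty$, its envelopes are the essential ones,
\[ u_*(z) = \lim_{r\to0}\,\essinf_{B_r(z)} u, \qquad u^*(z) = \lim_{r\to0}\,\esssup_{B_r(z)} u, \qquad z \in Q, \]
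and the conclusion refers to a representative of $u$.\footnote{The statement would be false with the pointwise envelope of an arbitrary representative. The indicator function of $\{t<T/2\}$ satisfies \eqref{eq:sub} with $f=0$. After it is redefined to be $0$ on a countable dense set, its pointwise lower envelope is the supersolution $0$.} Note that $u_* \leq u \leq u^*$ almost everywhere.

For stationary equations with superquadratic growth, Capuzzo Dolcetta, Leoni and Porretta \cite{cdlp} showed that subsolutions are already H\"older continuous, and Barles \cite{b} gave a short proof. Dall'Aglio and Porretta \cite{dp} treated distributional subsolutions in divergence form. For evolution equations both inequalities are needed. The first estimates, due to Cardaliaguet \cite{c09}, Cannarsa and Cardaliaguet \cite{cc}, and Cardaliaguet and Rainer \cite{cr}, rest on representation formulas and reverse H\"older inequalities.

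Cardaliaguet and Silvestre \cite{cs} found a more elementary route. They prove an improvement of oscillation with explicit sub- and supersolutions, and iterate it over all scales. They allow $f\in L^m$ with $m>1+n/p$ when the diffusion is $\trace(BD^2u)$, with $B\geq0$ of class $C^1$ in $x$. Improvement of oscillation is also the scheme of Chan and Vasseur \cite{cv}, who brought De Giorgi's method to the subject, and of the recent work of Griffin-Pickering and M\'esz\'aros \cite{gm} on non-coercive first order equations. When the diffusion is the Laplacian and the Hamiltonian has a continuous coefficient, Cirant \cite{ci} obtains precise exponents by duality and blow-up.

The only earlier proof we know for the rough diffusion in \eqref{eq:sub} is that of \cite{sv}. It derives a family of energy inequalities and two De Giorgi lemmas, the second by Aubin-Lions compactness. These are combined with a time reversal and a comparison argument into an oscillation lemma, which is then rescaled and iterated.

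Our proof has two steps, one for each inequality. Fix a point $(t_0,x_0)$. We first average \eqref{eq:sub} over a moving ball, which grows out of an earlier point $(t,x)$ and then shrinks to $(t_0,x_0)$. This gives
\[ u(t,x) \geq u(t_0,x_0) - C\paren{\frac{|x-x_0|^p}{t_0-t}}^{\frac1{p-1}} - C(t_0-t)^\alpha \qquad \text{for } t<t_0. \]
Inside a suitable backward paraboloid with vertex $(t_0,x_0)$, this is already a one-sided H\"older estimate. We then treat the exterior of the paraboloid as a domain having $(t_0,x_0)$ as a boundary point. There \eqref{eq:super} has an explicit barrier, which extends the one-sided estimate to all nearby points, whether earlier or later. Exchanging the two points gives H\"older continuity. Apart from calculus, we use only the inequalities of Jensen, H\"older and Young, and Lebesgue's differentiation theorem.

The first step adapts known ideas. It is a form of the principle, emphasized in \cite{cs}, that the equation ``sees points.'' Averaging over a bundle of curved paths to handle an $L^m$ source was done for first order equations by Cardaliaguet \cite{c15} and by Cardaliaguet and Graber \cite{cg}; see also \cite{gm}. Testing against a moving density is the idea of the adjoint method, used for instance in \cite{ci}. A rough divergence term is absorbed into $|\grad u|^p$ in both \cite{dp} and \cite{sv}.

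The second step is in the spirit of the stationary barriers of \cite{cdlp,b} and of the classical exterior cone argument for boundary regularity. The shape of the paraboloid comes from the H\"older scaling in \cite[Section 2.1]{cs}. What we believe to be new is that one barrier outside this paraboloid can replace the oscillation lemma and its iteration.

Section~\ref{sec:twopoint} carries out the first step and Section~\ref{sec:barrier} the second. Theorem~\ref{th:main} is deduced in Section~\ref{sec:main}. We use the operator norm for matrices, and we write $C$ for constants whose value may change at each occurrence.

\section{The two-point inequality}\label{sec:twopoint}

This section uses only Inequality~\eqref{eq:sub}. The radius of our moving ball will vanish like a power $\theta$ of time. We pay for shrinking the ball quickly, which bounds $\theta$ from below. The diffusion and the source make us pay for keeping it small, which bounds $\theta$ from above.

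Let $q = \frac{p}{p-1}\in(1,2)$. Since $p>2$ and $m>1+\frac np$, we can fix $\theta=\theta(p,m,n)$ with
\[ \frac1p < \theta < \min\paren{\frac1q,\ \frac{m-1}{n}}. \]
These three constraints say exactly that
\begin{equation}\label{eq:alpha}
\alpha := \min\paren{1-(1-\theta)q,\ \ 1-\theta q,\ \ 1-\frac{1+n\theta}{m}}
\end{equation}
is positive. Averaging the first two entries shows that $\alpha\leq 1-\frac q2$.

\begin{lemma}[Two-Point Inequality]\label{th:twopoint}
Let $u$, $f$ and $A$ be as in Theorem~\ref{th:main}, with only \eqref{eq:sub} assumed. Let $(t_0,x_0)$ and $(t_1,x_1)$ be points of $Q$ such that
\begin{equation}\label{eq:admissible}
0< h:=t_0-t_1<1, \qquad |x_1-x_0|+h^\theta < \dist(x_0,\R^n\setminus\Omega).
\end{equation}
Then, for a constant $C_1=C_1(p,\Lambda,m,n)$,
\begin{equation}\label{eq:twopoint}
u^*(t_0,x_0)-u_*(t_1,x_1) \leq \paren{\frac{2\Lambda|x_1-x_0|^p}{h}}^{\frac1{p-1}} + C_1h^\alpha .
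\end{equation}
\end{lemma}

\begin{proof}
Let a subscript $\eps$ denote convolution with a standard mollifier in $(t,x)$, all functions being extended by zero outside $Q$. Put $F=(A\grad u)_\eps$ and $g=(|\grad u|)_\eps$. Jensen's inequality gives $g^p\leq(|\grad u|^p)_\eps$. Hence, for small $\eps$,
\begin{equation}\label{eq:mollified}
\del_tu_\eps+\Lambda^{-1}g^p\leq f_\eps+\div F, \qquad |\grad u_\eps|\leq g, \qquad |F|\leq\Lambda g
\end{equation}
pointwise on the compact set $[t_1,t_0]\times\{|x-x_0|\leq|x_1-x_0|+h^\theta\}\subset Q$.

\step{Differentiating a moving average}

Fix $\phi\in C_c^\infty(B_1)$ with $\phi\geq0$ and $\int\phi^2=1$. For $t_1\leq t\leq t_0$, define
\[ X(t)=x_1+\frac{t-t_1}{h}(x_0-x_1), \qquad r(t)=\min(t-t_1,\,t_0-t)^\theta, \]
\[ U(t)=\int u_\eps\big(t,X(t)+r(t)y\big)\,\phi(y)^2\,dy . \]
The function $U$ is continuous on $[t_1,t_0]$ and is $C^1$ in the interior of each half of this interval. Because $r$ vanishes at both ends, $U(t_i)=u_\eps(t_i,x_i)$ for $i=0,1$.

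In the next computation, the integrals are over $\{\phi>0\}$, and $u_\eps$, $f_\eps$, $F$, $g$ are evaluated at $(t,X+ry)$. Integration by parts in $y$ gives $\int(\div F)\phi^2\,dy=-\frac2r\int\phi\,F\cdot\grad\phi\,dy$. So, by \eqref{eq:mollified},
\begin{align*}
\dot U &= \int\bracket{\del_tu_\eps+(\dot X+\dot r y)\cdot\grad u_\eps}\phi^2\,dy \\
&\leq \int\bracket{\paren{|\dot X|+|\dot r|+\frac{2\Lambda|\grad\phi|}{r\phi}}g-\frac{g^p}{\Lambda}}\phi^2\,dy+\int f_\eps\,\phi^2\,dy .
\end{align*}
We apply Young's inequality in the form $bg\leq\frac{1}{2\Lambda}g^p+(2\Lambda)^{q-1}b^q$, once with $b=|\dot X|$ and once with $b$ the sum of the other two coefficients of $g$. This removes $g$ entirely. The integral $\int|\grad\phi|^q\phi^{2-q}$ that appears is finite because $q<2$. Using H\"older's inequality on the source term, we obtain
\begin{equation}\label{eq:ode}
\dot U\leq(2\Lambda)^{q-1}|\dot X|^q+C\paren{|\dot r|^q+r^{-q}+r^{-n/m}\norm{f_\eps(t,\cdot)}_{L^m(\R^n)}}.
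\end{equation}

\step{Integrating in time}

Since $q-1=\frac1{p-1}$ and $|\dot X|=|x_1-x_0|/h$, the first term of \eqref{eq:ode} integrates over $[t_1,t_0]$ to the first term on the right of \eqref{eq:twopoint}. The others are integrable by the choice of $\theta$:
\[ \int_{t_1}^{t_0}|\dot r|^q\,dt\leq Ch^{1-(1-\theta)q}, \qquad \int_{t_1}^{t_0}r^{-q}\,dt\leq Ch^{1-\theta q}, \]
\[ \int_{t_1}^{t_0}r^{-n/m}\norm{f_\eps(t,\cdot)}_{L^m(\R^n)}dt\leq\norm{f}_m\paren{\int_{t_1}^{t_0}r^{-\frac{n}{m-1}}\,dt}^{1-\frac1m}\leq Ch^{1-\frac{1+n\theta}{m}} . \]
As $h<1$, each is at most $Ch^\alpha$. Thus $u_\eps(t_0,x_0)-u_\eps(t_1,x_1)$ is bounded by the right side of \eqref{eq:twopoint}, with $C_1$ independent of $\eps$.

Letting $\eps\to0$ gives the same bound for $u(t_0,x_0)-u(t_1,x_1)$ whenever both points are Lebesgue points of $u$. General points can be approached by Lebesgue points along which $u$ tends to $u^*(t_0,x_0)$ and to $u_*(t_1,x_1)$, respectively. The conditions \eqref{eq:admissible} are open and the right side of \eqref{eq:twopoint} is continuous, so the lemma follows.
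\end{proof}

\section{Transporting the bound out of the paraboloid}\label{sec:barrier}

Place $(t_0,x_0)$ at the origin. Lemma~\ref{th:twopoint} degenerates as $t\to0^-$ with $x\neq0$, and it gives no lower bound for $t\geq0$. Inequality~\eqref{eq:super} supplies the missing bound.

Our barrier is $-Kw^\gamma$, where $w$ is comparable to $|x|^a+L|t|$ and increases in time outside the paraboloid $\{|x|^a+Lt\leq0\}$. To place the barrier below the solution on the paraboloid, we take $K^{p-1}$ proportional to $L$. Outside, its time derivative is then negative and carries a factor $\gamma$, while the Hamiltonian term carries a factor $\gamma^p$. For small $\gamma$ the time derivative wins.

With $\alpha$ from \eqref{eq:alpha}, set
\begin{equation}\label{eq:gamma}
\gamma:=\min\paren{\alpha,\ \big(2(4p)^p\Lambda^2\big)^{-\frac1{p-1}}}, \qquad a:=\frac{p}{1+(p-1)\gamma}.
\end{equation}
Since $0<\gamma\leq1-\frac q2=\frac{p-2}{2(p-1)}$, we have $\gamma<1$ and $2\leq a<p$.

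\begin{proposition}\label{th:barrier}
Let $0<\rho<1$, let $\tau,M>0$, and put $D=(-\rho,\tau)\times B_\rho$. Let $v:D\to[-M,M]$ be a lower semicontinuous viscosity supersolution of \eqref{eq:super}. Suppose that $v(0,0)=0$ and
\begin{equation}\label{eq:past}
v(t,x)\geq-\paren{\frac{2\Lambda|x|^p}{|t|}}^{\frac1{p-1}}-C_1|t|^\alpha \qquad \text{for all } (t,x)\in D \text{ with } t<0.
\end{equation}
Then
\[ v(t,x)\geq-C\big(|x|^a+|t|\big)^\gamma \qquad \text{for all } (t,x)\in D, \]
where $C$ depends only on $p$, $\Lambda$, $\Lambda_0$, $m$, $n$, $\rho$ and $M$.
\end{proposition}

\begin{proof}
Put $\delta=(\rho/2)^a$, and fix $L\geq2+4p^2\Lambda_0$ so large that
\begin{equation}\label{eq:K}
K:=2(2\Lambda L)^{\frac1{p-1}}>\max\paren{2C_1,\ M\delta^{-\gamma},\ \Lambda/\gamma}.
\end{equation}
Define
\[ w(t,x):=|x|^a+\big||x|^a+Lt\big|, \qquad P:=\{(t,x):|x|^a+Lt\leq0\}. \]
Then $w=L|t|$ on $P$, and $w=2|x|^a+Lt>0$ off $P$. Everywhere,
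\[ \max\big(|x|^a,\,L|t|\big)\leq w\leq2|x|^a+L|t|. \]
It therefore suffices to prove that
\begin{equation}\label{eq:claim}
v+Kw^\gamma\geq0 \qquad \text{in } D.
\end{equation}

\step{The bound holds on $P$ and far from the origin}

At the origin, \eqref{eq:claim} is an equality. At any other point of $P\cap D$ we have $t<0$, $|t|=w/L$ and $|x|^p\leq w^{p/a}=w^{1+(p-1)\gamma}$. Also $|t|^\alpha\leq|t|^\gamma\leq w^\gamma$. Hence \eqref{eq:past} and \eqref{eq:K} give
\[ -v\leq(2\Lambda L)^{\frac1{p-1}}w^\gamma+C_1w^\gamma\leq Kw^\gamma . \]
At points where $w\geq\delta$, \eqref{eq:claim} holds because $K\delta^\gamma>M$.

\step{The bound cannot fail elsewhere}

Suppose that \eqref{eq:claim} fails. Then for some small $\eps>0$, the lower semicontinuous function $v-\psi$ takes a negative value, where
\[ \psi:=-Kw^\gamma-\frac{\eps}{\tau-t}. \]
By Step 1, every point at which $v-\psi<0$ lies off $P$ and has $w<\delta$. Such a point also has $\eps/(\tau-t)<M$. So all these points belong to the compact set
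\[ \{|x|\leq\rho/2,\ \ -\rho/2\leq t\leq\tau-\eps/M\}\subset D, \]
and $v-\psi$ attains its minimum over $D$ at one of them. Near this point $w=2|x|^a+Lt>0$. Since $a\geq2$, the function $\psi$ is $C^2$ there, and is an admissible test function.

We evaluate its derivatives at the minimum point. Write $N=K\gamma w^{\gamma-1}$, and note that $N\geq K\gamma>\Lambda$ because $w<1$. First,
\[ \del_t\psi\leq-NL. \]
Second, $|\grad\psi|=2aN|x|^{a-1}\leq2pNw^{1-1/a}$. Since $p-p/a=(p-1)(1-\gamma)$, the choices \eqref{eq:K} and \eqref{eq:gamma} give
\[ \Lambda|\grad\psi|^p\leq\Lambda(2p)^pN\big(Nw^{1-\gamma}\big)^{p-1}=\Lambda(2p)^pN(K\gamma)^{p-1}=(4p)^p\Lambda^2\gamma^{p-1}NL\leq\frac{NL}{2}. \]
Third, $w\mapsto-w^\gamma$ is convex and $|x|<1$, so
\[ D^2\psi\geq-ND^2w\geq-2a(a-1)|x|^{a-2}N\,I\geq-2p^2N\,I . \]
Altogether,
\[ \del_t\psi+\Lambda|\grad\psi|^p-\Lambda_0\,m^-(D^2\psi)\leq N\paren{-\frac L2+2p^2\Lambda_0}\leq-N<-\Lambda . \]
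This contradicts the assumption that $v$ is a supersolution of \eqref{eq:super}, and \eqref{eq:claim} is proved.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to apply Proposition~\ref{th:barrier} at every point, and to identify $u$ with its lower envelope.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $0<\rho<\min(1,s)$ with $\rho+\rho^\theta<\dist(\bar\Omega,\R^n\setminus\Omega)$. Given $(t_0,x_0)\in(s,T)\times\bar\Omega$, let
\[ v(t,x):=u_*(t_0+t,x_0+x)-u_*(t_0,x_0) \qquad \text{on } (-\rho,\,T-t_0)\times B_\rho . \]
This is a lower semicontinuous supersolution of \eqref{eq:super}, with $v(0,0)=0$ and $|v|\leq2\norm{u}_\infty$. It satisfies \eqref{eq:past} by Lemma~\ref{th:twopoint}, because $u_*(t_0,x_0)\leq u^*(t_0,x_0)$. Proposition~\ref{th:barrier} therefore gives
\[ u_*(t_0,x_0)-u_*(t_1,x_1)\leq C\big(|x_1-x_0|^a+|t_1-t_0|\big)^\gamma \]
for every $(t_1,x_1)\in(s,T)\times\bar\Omega$ with $|t_1-t_0|<\rho$ and $|x_1-x_0|<\rho$.

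No order is imposed on $t_0$ and $t_1$, so we may exchange the two points. Using $|x_1-x_0|^a\leq|x_1-x_0|$, we get
\[ |u_*(t_1,x_1)-u_*(t_0,x_0)|\leq C\big(|x_1-x_0|+|t_1-t_0|\big)^\gamma . \]
For pairs of points that are farther apart, this holds with the constant $2\norm{u}_\infty\rho^{-\gamma}$. Hence $u_*\in C^\gamma((s,T)\times\bar\Omega)$, with a norm that depends only on the quantities listed in the theorem.

Finally, Lemma~\ref{th:twopoint} with $x_1=x_0$ gives
\[ u^*(t_0,x_0)\leq u_*(t_0-h,x_0)+C_1h^\alpha \]
for all small $h>0$. Letting $h\to0$ and using the continuity of $u_*$, we find that $u^*\leq u_*$ on $(s,T)\times\bar\Omega$. Since $s$ and $\bar\Omega$ are arbitrary, $u=u_*$ almost everywhere in $Q$, and $u_*$ is the required representative.
\end{proof}

\end{document}
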